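\documentclass[11pt]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\RCP}{\mathsf{RCP}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ic}{c^\circ}
\newcommand{\cBc}{\ensuremath{\mathcal{B}c}}
\newcommand{\cBci}{\ensuremath{\mathcal{B}c^\circ}}
\newcommand{\cCc}{\ensuremath{\mathcal{C}c}}
\newcommand{\cCci}{\ensuremath{\mathcal{C}c^\circ}}
\newcommand{\hgt}{\mathsf{height}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\halt}{\mathsf{halt}}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Undecidability of\\ Connectedness Constraints in Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

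\begin{document}

\maketitle

\begin{abstract}
We consider four quantifier-free languages for describing regions by means of Boolean operations, connectedness or interior-connectedness, and possibly contact. Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev proved that satisfiability in each of them is r.e.-hard over the regular closed sets of $\R^2$ and r.e.-complete over polygons. We give a short proof of this theorem, based on the fact that a cyclic colouring of Euclidean space can store an integer counter. For three of the languages the proof works in every $\R^n$ with $n\geq 2$, and so also covers regular closed sets in $\R^3$, a case those authors left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In Qualitative Spatial Reasoning, one is given constraints on finitely many regions and asked whether the plane, or space, contains regions satisfying them. For the calculus $\mathcal{RCC}8$~\cite{RCC92} this problem is decidable, and it remains so when regions can be combined by Boolean operations~\cite{WZ00}. Neither formalism, however, can require a region to be connected.

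Four languages have been proposed to fill this gap. The language $\cBc$ has Boolean equations and a predicate $c$ for connectedness, and $\cBci$ has instead a predicate $\ic$ for connectedness of the interior. Their extensions by the contact relation are called $\cCc$ and $\cCci$. All four are decidable over arbitrary topological spaces (see~\cite{KPWZ10,KNPZ11}). By contrast, Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev~\cite{KNPZ11} showed that in the Euclidean plane all four are r.e.-hard over regular closed sets and r.e.-complete over polygons.

Their proof encodes the Post correspondence problem. Regions are wrapped in two layers of shells so that Jordan arcs can be drawn through them. The arcs are assembled into a frame and two sequences of unknown length, and planarity arguments match the sequences, first arc by arc and then block by block. The journal version~\cite{KNPZ13} retains this method for the plane. It adds a separate argument, based on unicoherence, for $\cBc$, $\cCc$ and $\cCci$ over polyhedra in $\R^n$. Both papers leave open the decidability of these three languages over regular closed sets in $\R^n$, $n\geq 3$.

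This paper proves the planar theorem in full without building networks of arcs. Sec.~\ref{sec:heights} shows that a colouring of $\R^n$ by residues modulo~4, in which opposite colours do not touch, comes from an integer-valued height. Non-contact constraints can then govern how the height changes, and a connected region of a single colour provides a test for zero. Sec.~\ref{sec:plane} uses two such heights to simulate a Minsky machine by a $\cCc$-formula with just three occurrences of $c$, and then eliminates contact. Planarity is needed only once, for $\cBci$. Consequently, Sec.~\ref{sec:3d} obtains the higher-dimensional case in a few lines; we know of no earlier proof of it for regular closed sets. Sec.~\ref{sec:conclusion} concludes.

Several ingredients are borrowed. Cyclic partitions occur in~\cite{KNPZ11,KNPZ13}, where they generate sequences of components. The method of eliminating contact, by splitting regions and separating the pieces with annuli, is also from those papers, its $K_5$ form being from~\cite{KNPZ13}; we supply short proofs. Height functions are a familiar tool in the study of tilings~\cite{Thurston90}. Our treatment of counters combines Minsky's coding by prime powers~\cite{Minsky67} with Post's observation that a deterministic machine may safely be allowed to run backwards~\cite{Post47}. What is new is the use of heights as counters in a spatial logic. We assume no result on spatial logics. Besides elementary topology, we use four textbook facts, each stated where it is needed: the r.e.-completeness of halting for Minsky machines, the lifting of circle-valued maps on $\R^n$, the van Kampen--Flores form of the non-planarity of $K_5$ and, for the upper bound, Tarski's decision procedure.

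\section{Languages with Connectedness Predicates}\label{sec:prelim}

Write $X^\circ$ for the interior of $X\subseteq\R^n$. A \emph{region}, or \emph{regular closed set}, is a set equal to the closure of its interior. The regions form a Boolean algebra $\RC(\R^n)$, ordered by inclusion, with $0=\emptyset$ and $1=\R^n$. Here $X+Y$ is $X\cup Y$, while $X\cdot Y$ and $-X$ are the closures of $X^\circ\cap Y^\circ$ and $\R^n\setminus X$. The closed half-spaces generate the subalgebra $\RCP(\R^n)$ of \emph{polyhedra}, called \emph{polygons} when $n=2$. These need not be bounded. Since a region is the closure of its interior,
\begin{equation}\label{eq:disjoint}
X\cdot Y=0 \quad\text{implies}\quad X^\circ\cap Y=\emptyset .
\end{equation}
For the same reason, a region that is \emph{interior-connected}, i.e., has a connected interior, is connected.

\emph{Terms} are built from variables using $+$, $\cdot$, $-$, $0$ and $1$. A $\cBc$-formula is a propositional combination of atoms $s=t$ and $c(s)$, where $s$, $t$ are terms and $c(s)$ says that $s$ is connected. In $\cBci$, the place of $c(s)$ is taken by $\ic(s)$, which says that $s$ is interior-connected. The languages $\cCc$ and $\cCci$ also allow atoms $C(s,t)$, saying that $s\cap t\neq\emptyset$. We abbreviate $s\cdot(-t)=0$ by $s\leq t$, and write $\chi^\circ$ for the result of replacing $c$ by $\ic$ throughout a formula $\chi$. The set of $\cL$-formulas true under some assignment of elements of $S$ to the variables is denoted by $\Sat(\cL,S)$. Once an assignment is fixed, we identify terms with their values.

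\section{Regions with Integer Heights}\label{sec:heights}

Let $\bar a=(a_0,a_1,a_2,a_3)$ be a tuple of variables. We read its subscripts modulo~4, so that $a_k$ makes sense for all $k\in\Z$. Let $\hgt(\bar a,u)$ be the formula
\begin{equation*}
\Bigl(\sum_{0\leq i\leq 3}a_i=1\Bigr)\ \land \bigwedge_{0\leq i<j\leq 3}(a_i\cdot a_j=0)\ \land\ \neg C(a_2,a_0)\ \land\ \neg C(a_1,a_3)\ \land\ c(u)\ \land\ (u\leq a_0).
\end{equation*}
One may think of a contour map whose bands are painted with four colours in rotation, the region $u$ lying at sea level. The following lemma recovers the altitudes from the colours.

\begin{lemma}\label{lem:height}
If $\hgt(\bar a,u)$ holds in $\RC(\R^n)$, then there are closed sets $A_k$, for $k\in\Z$, such that
\begin{itemize}\itemsep=0pt
\item[(i)] each $a_i$ is the union of the $A_k$ with $k\equiv i \pmod 4$;
\item[(ii)] $A_k\cap A_{k'}=\emptyset$ whenever $|k-k'|>1$;
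\item[(iii)] every bounded set meets only finitely many of the $A_k$;
\item[(iv)] $u\subseteq A_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_k(z)$ be the distance from a point $z$ to $a_k$, taken to be $1$ if $a_k$ is empty. Define continuous maps $f\colon\R^n\to\R^2$ and $\omega\colon\R\to\R^2$ by
\begin{equation*}
f=(\delta_2-\delta_0,\ \delta_3-\delta_1),\qquad
\omega(\theta)=\bigl(\cos\tfrac{\pi\theta}{2},\ \sin\tfrac{\pi\theta}{2}\bigr).
\end{equation*}
The scalar product of $f(z)$ and $\omega(k)$ is $\delta_{k+2}(z)-\delta_k(z)$. For $z\in a_k$ this is positive, because $a_{k+2}$ is closed and disjoint from $a_k$. As the $a_k$ cover $\R^n$, the map $f$ never vanishes.

Since $\R^n$ is simply connected, every continuous map from $\R^n$ to the unit circle has the form $\omega\circ h$ with $h\colon\R^n\to\R$ continuous~\cite[Prop.~1.33]{Hatcher02}. Take such an $h$ for $f/|f|$. On $a_k$ we have $\cos\frac{\pi}{2}(h-k)>0$, that is,
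\begin{equation}\label{eq:bands}
h(a_k)\ \subseteq\ (k-1,\,k+1)+4\Z .
\end{equation}
The set $h(u)$ is connected and $u\subseteq a_0$. So, subtracting a multiple of $4$ from $h$, we may assume that $h(u)\subseteq(-1,1)$. Put
\begin{equation*}
A_k=\{z\in a_k : |h(z)-k|<1\}.
\end{equation*}
By~\eqref{eq:bands}, replacing $<$ by $\leq$ gives the same set, so $A_k$ is closed. Now (i) follows from~\eqref{eq:bands}, (ii) and (iv) are immediate, and (iii) holds because $h$ is bounded on bounded sets.
\end{proof}

\section{Undecidability in the Plane}\label{sec:plane}

The reduction has four stages. We first recast the halting problem as a question about an undirected graph, and then express that question by a $\cCc$-formula. Next we construct polygonal models of the formula. Finally, we remove the contact predicate.

\paragraph{Stage 1: counters.}
Heights may be negative, we can test them only for being zero, and contact is symmetric. We therefore need a model of computation with the same three features. (Models with symmetric moves are often called bidirected; see, e.g.,~\cite{GMZ21}.)

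A \emph{counter system} $G$ consists of a finite set $Q$ of \emph{states}, subsets $Q_1,Q_2\subseteq Q$, distinct states $\start\in Q_1\cap Q_2$ and $\halt\in Q$, and a finite set of \emph{moves} $(q,d,e,q')\in Q\times\Z\times\Z\times Q$. A \emph{configuration} is a triple $(q,k,l)\in Q\times\Z\times\Z$ such that
\begin{equation*}
k=0 \ \text{ if } q\in Q_1, \qquad\qquad l=0\ \text{ if } q\in Q_2 .
\end{equation*}
Two configurations $(q,k,l)$ and $(q',k+d,l+e)$ are joined by an \emph{undirected} edge whenever $(q,d,e,q')$ is a move. Call $G$ \emph{positive} if some path joins $(\start,0,0)$ to a configuration with state $\halt$. Call $G$ \emph{normal} if all $(q,0,0,q)$ are moves and, for every move $(q,d,e,q')$, we have $d,e\in\{-1,0,1\}$ and $(q',-d,-e,q)$ is a move as well.

\begin{lemma}\label{lem:counters}
It is r.e.-hard to determine whether a normal counter system is positive.
\end{lemma}

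\begin{proof}
A \emph{Minsky machine} has two counters over $\mathbb N$ and finitely many labels, among them $\lambda_0$ and $\halt$. Each label $\lambda\neq\halt$ carries one instruction concerning one of the counters. This is either `increment it and go to $\mu$,' or `if it is non-zero, decrement it and go to $\mu$; otherwise go to $\nu$.' The set of machines that reach $\halt$ when started at $\lambda_0$ with both counters zero is r.e.-complete~\cite{Minsky67}.

Code counter values $m_1$, $m_2$ by the number $2^{m_1}3^{m_2}$. If $p\in\{2,3\}$ is the prime of the counter concerned, the two kinds of instruction become, respectively, the \emph{rules}
\begin{gather*}
(\lambda,j)\mapsto(\mu,pj);\\
(\lambda,pj)\mapsto(\mu,j)\quad\text{and}\quad(\lambda,pj+\beta)\mapsto(\nu,pj+\beta),\ \text{ for } 0<\beta<p.
\end{gather*}
With $j$ ranging over $\Z$, the rules define a function $F$ on the pairs $(\lambda,m)$ with $\lambda\neq\halt$ and $m\in\Z$. Let $\Gamma$ be the undirected graph joining each such pair $\xi$ to $F(\xi)$. Iteration of $F$ reaches $\halt$ from $\xi$ iff it does so from $F(\xi)$, so this property is constant on each component of $\Gamma$. Hence the machine halts iff a path in $\Gamma$ joins $(\lambda_0,1)$ to a pair with label $\halt$.

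Every rule $\rho$ has the form $(\lambda,\alpha j+\beta)\mapsto(\lambda',\gamma j+\beta)$ with $\alpha,\gamma\geq1$. The states of $G$ are $\start$, the labels, and three new states $\rho_1,\rho_2,\rho_3$ for each rule $\rho$. Let $Q_1$ consist of $\start$ and all the $\rho_2$, and let $Q_2$ consist of $\start$ and all the labels. The moves are $(\start,1,0,\lambda_0)$ and, for each rule, the following six (Fig.~\ref{fig:rule}):
\begin{gather*}
(\lambda,-\beta,0,\rho_1),\qquad(\rho_1,-\alpha,1,\rho_1),\qquad(\rho_1,0,0,\rho_2),\\
(\rho_2,0,0,\rho_3),\qquad(\rho_3,\gamma,-1,\rho_3),\qquad(\rho_3,\beta,0,\lambda').
\end{gather*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,font=\small,st/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node[st,label=below:{$l=0$}] (a) at (0,0) {$\lambda$};
\node[st] (b) at (2.4,0) {$\rho_1$};
\node[st,label=below:{$k=0$}] (c) at (4.8,0) {$\rho_2$};
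\node[st] (d) at (7.2,0) {$\rho_3$};
\node[st,label=below:{$l=0$}] (e) at (9.6,0) {$\lambda'$};
\draw[->] (a) -- node[above] {$(-\beta,0)$} (b);
\draw[->] (b) -- node[above] {$(0,0)$} (c);
\draw[->] (c) -- node[above] {$(0,0)$} (d);
\draw[->] (d) -- node[above] {$(\beta,0)$} (e);
\path[->] (b) edge[loop above] node {$(-\alpha,1)$} (b);
\path[->] (d) edge[loop above] node {$(\gamma,-1)$} (d);
\end{tikzpicture}
\caption{The moves simulating the rule $(\lambda,\alpha j+\beta)\mapsto(\lambda',\gamma j+\beta)$.}\label{fig:rule}
\end{figure}

For each $m\in\Z$, the loop at $\rho_1$ links the configurations $(\rho_1,k,l)$ with $k+\alpha l=m$ into an infinite path. The outside neighbours of this path are exactly $(\lambda,m+\beta,0)$ and, if $m=\alpha j$ for an integer $j$, also $(\rho_2,0,j)$. Likewise, the $(\rho_3,k,l)$ with $k+\gamma l=m$ form a path whose outside neighbours are $(\lambda',m+\beta,0)$ and, if $m=\gamma j$, also $(\rho_2,0,j)$. Thus, apart from dead ends, the states $\rho_1,\rho_2,\rho_3$ provide just a connection between $(\lambda,\alpha j+\beta,0)$ and $(\lambda',\gamma j+\beta,0)$ for each $j\in\Z$. These connections are the edges of $\Gamma$, so $G$ is positive iff the machine halts.

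To make $G$ normal, break each move into steps with $d,e\in\{-1,0,1\}$, passing through fresh states outside $Q_1\cup Q_2$. Then add all reversed moves and all $(q,0,0,q)$. Neither change affects which of the old configurations are joined by a path.
\end{proof}

\paragraph{Stage 2: the formula.}
Fix a normal counter system $G$. We represent its counters by two heights, and each state $q$ by a region $r_q$:
\begin{gather}
\hgt(\bar a,u)\ \land\ \hgt(\bar b,v),\label{eq:heights}\\
\bigwedge_{q\in Q_1}(r_q\leq u)\ \land\ \bigwedge_{q\in Q_2}(r_q\leq v),\label{eq:tests}\\
c\Bigl(\sum_{q\in Q}r_q\Bigr)\ \land\ (r_{\start}\neq0)\ \land\ (r_{\halt}\neq0).\label{eq:run}
\end{gather}
Whenever $d,e\in\{-1,0,1\}$ and $(q,d,e,q')$ is \emph{not} a move, we also require
\begin{equation}\label{eq:moves}
\neg C(r_q\cdot a_i\cdot b_j,\ \ r_{q'}\cdot a_{i+d}\cdot b_{j+e}),\qquad\text{for } 0\leq i,j\leq3.
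\end{equation}
Let $\phi_G$ be the conjunction of~\eqref{eq:heights}--\eqref{eq:moves}.

\begin{lemma}\label{lem:sound}
If $\phi_G$ is satisfiable over $\RC(\R^n)$, then $G$ is positive.
\end{lemma}

\begin{proof}
Let $A_k$ and $B_l$ be the sets given by Lemma~\ref{lem:height} for $(\bar a,u)$ and $(\bar b,v)$. For $q\in Q$ and $k,l\in\Z$, define the closed set
\begin{equation*}
R(q,k,l)=(r_q\cdot a_k\cdot b_l)\cap A_k\cap B_l .
\end{equation*}
The region $r_q$ is the sum, and hence the union, of the sixteen regions $r_q\cdot a_i\cdot b_j$. By (i), it is therefore the union of all the $R(q,k,l)$.

If $R(q,k,l)$ is non-empty, then $(q,k,l)$ is a configuration. Indeed, suppose $q\in Q_1$, so that $r_q\subseteq u\subseteq A_0\subseteq a_0$. From $r_q\cdot a_k\neq0$ we get $k\equiv0\pmod4$, and from $A_0\cap A_k\neq\emptyset$ we get $|k|\leq1$. So $k=0$. Similarly, $l=0$ if $q\in Q_2$.

If $R(q,k,l)$ meets $R(q',k',l')$, then these two configurations are joined by an edge. Indeed, $d=k'-k$ and $e=l'-l$ lie in $\{-1,0,1\}$ by (ii), and so $(q,d,e,q')$ is a move by~\eqref{eq:moves}.

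Now let $X$ be the union of the $R(q,k,l)$ over the configurations joined to $(\start,0,0)$ by a path, and let $Y$ be the union of all the other $R(q,k,l)$. We have just seen that $X$ and $Y$ are disjoint, and both are closed by (iii). Their union is the connected set $\sum_q r_q$, and $X$ includes $R(\start,0,0)=r_{\start}\neq\emptyset$. Hence $Y$ is empty. As some $R(\halt,k,l)$ is non-empty, $G$ is positive.
\end{proof}

\paragraph{Stage 3: a polygonal model.}
For $x,y\in\Z$, the \emph{cell} $(x,y)$ is the square $[x,x+1]\times[y,y+1]$. The product of two unions of cells is the union of the cells they have in common.

\begin{lemma}\label{lem:model}
If $G$ is positive, then some assignment over $\RCP(\R^2)$ satisfies both $\phi_G$ and $\phi_G^\circ$. Moreover, under this assignment, both arguments of every conjunct $\neg C(s,t)$ are unions of cells, and the first is bounded.
\end{lemma}

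\begin{proof}
Let $(q_x,k_x,l_x)$, for $0\leq x\leq N$, be a path from $(\start,0,0)$ to a configuration with state $\halt$. We lay it out along a row, taking $r_q$ to be the union of the cells $(x,0)$ with $q_x=q$. Then $\sum_q r_q$ is a rectangle, so~\eqref{eq:run} holds with either $c$ or $\ic$.

Next we extend the values $k_x$ from this row to the plane, letting them level off to zero. Put $k_x=0$ for $x<0$ and $k_x=k_N$ for $x>N$, and define
\begin{equation*}
g(x,y)=\max\bigl(0,\ 2N-\max(|x|,|y|)\bigr),\qquad
H(x,y)=\max\bigl(-g(x,y),\ \min(k_x,\,g(x,y))\bigr).
\end{equation*}
Let $a_i$ be the union of the cells with $H\equiv i\pmod 4$, and $u$ the union of those with $H=0$. Define $\bar b$ and $v$ in the same way from the $l_x$. As $H$ is non-zero on only finitely many cells, all these sets are polygons, and $a_i$, $b_i$ are bounded for $i=1,2,3$. This gives the last assertion of the lemma.

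On two touching cells, the values of $k_x$ differ by at most $1$, and so do those of $g$. The same is therefore true of $H$, whence $a_i\cap a_{i+2}=\emptyset$. Further, $H(x,y)=0$ iff $g(x,y)=0$ or $k_x=0$. So $u$ consists of the outside of a square together with some complete columns of cells, and is interior-connected. Thus~\eqref{eq:heights} holds with either $c$ or $\ic$.

For $0\leq x\leq N$ we have $|k_x|\leq N\leq g(x,0)$, so $H(x,0)=k_x$, and likewise for $l_x$. This gives~\eqref{eq:tests}. Finally, suppose $r_q\cdot a_i\cdot b_j$ meets $r_{q'}\cdot a_{i+d}\cdot b_{j+e}$, where $d,e\in\{-1,0,1\}$. Then these regions contain cells $(x,0)$ and $(x',0)$ with $|x-x'|\leq1$. We have $q=q_x$ and $q'=q_{x'}$, while $d\equiv k_{x'}-k_x$ and $e\equiv l_{x'}-l_x$ modulo~4. Both congruences are equalities, since both sides lie in $\{-1,0,1\}$. By normality, $(q,d,e,q')$ is a move, so~\eqref{eq:moves} holds.
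\end{proof}

\paragraph{Stage 4: eliminating contact.}
Let $\sep(s,t)$ be the following $\cBc$-formula, with auxiliary variables $w_1,\dots,w_5$:
\begin{multline*}
(s\leq w_1)\ \land\ (t\leq w_2)\ \land\ \neg c(w_1+w_2)\ \land{}\\
\bigwedge_{i}\bigl(c(w_i)\land(w_i\neq0)\bigr)\ \land\ \bigwedge_{i<j}(w_i\cdot w_j=0)\ \land\bigwedge_{\substack{i<j\\(i,j)\neq(1,2)}}c(w_i+w_j).
\end{multline*}

\begin{lemma}\label{lem:sep}
The formula $\sep(s,t)$ entails $\neg C(s,t)$ over $\RC(\R^n)$. The formula $\sep^\circ(s,t)$ entails $\neg C(s,t)$ over $\RC(\R^2)$.
\end{lemma}

\begin{proof}
Two connected sets with a disconnected union are disjoint, which proves the first claim. For the second, we use the planar case of the van Kampen--Flores theorem~\cite[Sec.~5.1]{Matousek03}: under any continuous map from the graph $K_5$ to $\R^2$, the images of some two edges without a common vertex intersect.

Suppose $\sep^\circ(s,t)$ holds and $z\in w_1\cap w_2$. Choose points $z_i\in w_i^\circ$. Connected open sets are path-connected, so for each pair $i<j$ other than $(1,2)$ there is a path $P_{ij}$ from $z_i$ to $z_j$ in $(w_i+w_j)^\circ$. By~\eqref{eq:disjoint}, two of these paths with no common index are disjoint. Again by~\eqref{eq:disjoint}, the compact set $T=P_{34}\cup P_{35}\cup P_{45}$ misses $w_1\cup w_2$, and so misses some open disc $U$ around $z$. This disc meets both $w_1^\circ$ and $w_2^\circ$. The open set $w_1^\circ\cup U\cup w_2^\circ$ is therefore connected, and contains a path $P_{12}$ from $z_1$ to $z_2$. As $P_{12}$ misses $T$, the ten paths contradict the theorem. So $w_1$ and $w_2$ are disjoint, and hence so are $s$ and $t$.
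\end{proof}

The regions of Stage~3 may enclose one another, so we cut them up before applying $\sep$. Let $\psi_G$ be the $\cBc$-formula obtained from $\phi_G$ by replacing each conjunct $\neg C(s,t)$ with
\begin{equation}\label{eq:split}
(s=s_0+s_1+s_2)\ \land\ (t=t_0+t_1+t_2+t_3)\ \land\bigwedge_{\substack{0\leq i\leq2\\0\leq j\leq3}}\sep(s_i,t_j).
\end{equation}
The $s_i$ and $t_j$ are fresh variables for each conjunct, and each copy of $\sep$ has its own auxiliary variables.

\begin{lemma}\label{lem:comb}
Let $s$ and $t$ be disjoint polygons that are unions of cells, with $s$ bounded. Then the remaining variables of~\eqref{eq:split} can be assigned polygons so that it holds with either $c$ or $\ic$.
\end{lemma}

\begin{proof}
Take an integer $M\geq2$ with $s\subseteq[1-M,M-1]^2$, and call $[-M,M]^2$ the \emph{box}. For $i=0,1,2$, let $s_i$ and $t_i$ consist of those cells $(x,y)$ of $s$ and $t$, respectively, that lie in the box and have $x\equiv i\pmod3$. Let $t_3$ consist of the remaining cells of $t$.

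Fix $i$ and $j$. It suffices to find a closed polygonal disc $D$ that includes $s_i$ and misses $t_j$. For we can then surround $D$ by a polygonal annulus, with the boundary of $D$ as its inner rim, thin enough to miss $t_j$. Cut the annulus into three sectors $w_3,w_4,w_5$, let $w_1=D$, and let $w_2$ be the region outside the annulus. All five regions are interior-connected. The regions $w_1$ and $w_2$ are disjoint, while every other pair shares a boundary segment and so has an interior-connected sum. Hence both $\sep(s_i,t_j)$ and $\sep^\circ(s_i,t_j)$ hold.

For $j=3$, take $D=[1-M,M-1]^2$. For $j<3$, at least one of $i+1$ and $i-1$ differs from $j$ modulo~3. We treat the first case; the second is its mirror image. Let $D$ be the comb (Fig.~\ref{fig:comb}) formed by $s_i$ together with
\begin{itemize}\itemsep=0pt
\item[--] the \emph{back} $[-M,M+1]\times[-M-2,-M-1]$;
\item[--] a \emph{tooth} $[x+\frac43,x+\frac53]\times[-M-1,M]$ for each $x\equiv i\pmod3$ with $-M\leq x<M$;
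\item[--] a \emph{link} $[x+1,x+\frac43]\times[y,y+1]$ for each cell $(x,y)$ of $s_i$.
\end{itemize}
Each maximal vertical run of cells of $s_i$ forms, with its links, a rectangle that is attached to one tooth along one side and touches no other part of $D$. So $D$ is a disc. Every point of $D\setminus s_i$ lies below the box or in an open strip $(x+1,x+2)\times\R$ with $x\equiv i\pmod 3$. Since $j\not\equiv i+1\pmod 3$, no such point is in $t_j$. As $s_i$ also misses $t_j$, so does $D$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,font=\small]
\draw[gray!40,very thin] (0,0) grid (9,5);
\fill[gray!35] (0,-2) rectangle (9,-1);
\foreach \x in {0,3,6}
  {\fill[gray!35] (\x+1.333,-1) rectangle (\x+1.667,5);}
\foreach \x/\y in {0/0,0/4,3/1,3/2,6/3}
  {\fill[gray!35] (\x,\y) rectangle (\x+1.4,\y+1);
   \draw (\x,\y) rectangle (\x+1,\y+1);
   \node at (\x+0.5,\y+0.5) {$s_i$};}
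\foreach \x/\y in {0/2,3/4,6/0,6/1}
  {\draw[fill=white] (\x,\y) rectangle (\x+1,\y+1);
   \node at (\x+0.5,\y+0.5) {$t_j$};}
\node at (4.5,-1.5) {$D$};
\end{tikzpicture}
\caption{A comb $D$ (shaded) including $s_i$ and missing $t_j$, for $i=j$.}\label{fig:comb}
\end{figure}

Putting the four stages together, we obtain the theorem of~\cite{KNPZ11}.

\begin{theorem}\label{thm:main}
Let $\cL$ be one of $\cBc$, $\cBci$, $\cCc$ and $\cCci$. Then $\Sat(\cL,\RC(\R^2))$ is r.e.-hard and $\Sat(\cL,\RCP(\R^2))$ is r.e.-complete.
\end{theorem}

\begin{proof}
Given a normal counter system $G$, let $\chi$ be whichever of $\psi_G$ and $\psi_G^\circ$ belongs to $\cL$. Clearly, $\chi$ is computable from $G$. If $G$ is positive, then $\chi$ is satisfiable over $\RCP(\R^2)$ by Lemmas~\ref{lem:model} and~\ref{lem:comb}, and hence over $\RC(\R^2)$. Conversely, take any assignment over $\RC(\R^2)$ satisfying $\chi$. It satisfies the non-contact conjuncts of $\phi_G$ by Lemma~\ref{lem:sep}. It satisfies the other conjuncts too, because interior-connected regions are connected. So $G$ is positive by Lemma~\ref{lem:sound}. Both lower bounds now follow from Lemma~\ref{lem:counters}.

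We prove the upper bound for $\RCP(\R^n)$ with any $n$. Affine functions $f_1,\dots,f_m$ partition $\R^n$ into convex \emph{faces}, one for each sign vector $\sigma\in\{-,0,+\}^m$ that they realize. Any finitely many polyhedra are unions of faces for a suitable choice of functions, and any regular closed union of faces is a polyhedron. The face of $\sigma$ lies in the closure of the face of $\tau$ if $\sigma_i\in\{0,\tau_i\}$ for all $i$, and misses that closure otherwise. A union of faces is connected iff this incidence relation makes its faces a connected graph. Closures, interiors and the truth of a formula can therefore be computed from the set of realized sign vectors alone. Whether a given set of sign vectors arises from some $f_1,\dots,f_m$ is expressed by a first-order sentence about the ordered field of reals, and the truth of such sentences is decidable~\cite{Tarski51}. Searching through all these sets, and all assignments of regular closed unions of faces to the variables, is a semi-decision procedure for satisfiability.
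\end{proof}

\section{$\cBc$ in 3D and Beyond}\label{sec:3d}

Lemma~\ref{lem:sound} and the first claim of Lemma~\ref{lem:sep} hold in every dimension. So, provided that we leave out $\cBci$, the same formulas can be used again. The polyhedral lower bound in the following theorem is due to~\cite{KNPZ13}.

\begin{theorem}\label{thm:higher}
Let $\cL$ be one of $\cBc$, $\cCc$ and $\cCci$, and let $n\geq3$. Then $\Sat(\cL,\RC(\R^n))$ is r.e.-hard and $\Sat(\cL,\RCP(\R^n))$ is r.e.-complete.
\end{theorem}

\begin{proof}
Use $\psi_G$ for $\cBc$ and $\cCc$, and $\phi_G^\circ$ for $\cCci$. Each entails $\phi_G$ over $\RC(\R^n)$, so if it is satisfiable there, then $G$ is positive by Lemma~\ref{lem:sound}. If $G$ is positive, each is satisfiable over $\RCP(\R^2)$ by Lemmas~\ref{lem:model} and~\ref{lem:comb}. The map $X\mapsto X\times\R^{n-2}$ embeds the Boolean algebra $\RCP(\R^2)$ in $\RCP(\R^n)$ and leaves the truth values of $C$, $c$ and $\ic$ unchanged. So each formula is then satisfiable over $\RCP(\R^n)$. The upper bound was shown in the proof of Theorem~\ref{thm:main}.
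\end{proof}

The language $\cBci$ has to be omitted here, since it is decidable over both $\RC(\R^n)$ and $\RCP(\R^n)$ for $n\geq3$~\cite{KNPZ11,KNPZ13}.

\section{Conclusion}\label{sec:conclusion}

We have traced the undecidability of connectedness constraints to the simple connectedness of Euclidean space, which turns colours modulo~4 into unbounded integers. In the presence of contact, three connectedness constraints suffice: two fix the zero levels of the counters, and the third asserts that a computation exists. The argument never examines the components of a region, and so treats polygons and arbitrary regular closed sets alike. Planarity serves only to express non-contact in $\cBci$. Over regular closed sets we have given lower bounds only, and the exact degrees of undecidability of those problems are not determined here.

\end{document}
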